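\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\M{{\mathfrak M}}
\def\F{{\mathcal F}}
\def\PP{{\mathcal P}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A short proof of the existence of mixing operator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shkarin proved that every space in a wide class of topological vector
spaces carries a uniformly continuous hereditarily hypercyclic operator
group $\{T_t\}_{t\in\K^k}$ depending analytically on $t$. We give a
short self-contained proof of this theorem in full generality. The group
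is defined by one series, and mixing is read off from one explicit
polynomial. No determinants, tensor products, Banach disks or operator
exponentials are needed.
\end{abstract}

\small \noindent{\bf MSC:} \ \ 47A16, 47D03

\noindent{\bf Keywords:} \ \ Hypercyclic semigroups; mixing semigroups;
translation operators; biorthogonal sequences \normalsize

\section{Introduction}

Throughout, the scalar field $\K$ is $\R$ or $\C$, and topological
vector spaces are Hausdorff but need not be locally convex. We put
$\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$, and $|t|$ is the Euclidean
norm of $t\in\K^k$. The continuous linear operators on a topological
vector space $X$ form the algebra $L(X)$, and the continuous linear
functionals form the dual $X'$. A family in $X'$ is {\it equicontinuous}
if its members are bounded in modulus by $1$ on a common neighborhood of
zero. Complete metrizable topological vector spaces are called
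{\it $\F$-spaces}. The topology of such a space comes from a complete
metric $\|x-y\|$, where the {\it $\F$-norm} $\|\cdot\|$ is subadditive
and satisfies $\|\lambda x\|\leq\|x\|$ for $|\lambda|\leq1$; see
\cite[Theorem~1.24]{rudin}.

An {\it operator group} on $X$ is a family $\{T_t\}_{t\in\K^k}$ in
$L(X)$ with $T_0=I$ and $T_{s+t}=T_sT_t$. It is called
\begin{itemize}\itemsep=-2pt
\item {\it uniformly continuous} if, for some neighborhood $U$ of zero
and every $t\in\K^k$, we have $T_sx\to T_tx$ uniformly in $x\in U$ as
$s\to t$;
\item {\it mixing} if, given non-empty open sets $V,W\subseteq X$, the
set $T_t(V)$ meets $W$ whenever $|t|$ is large enough;
\item {\it hereditarily hypercyclic} if, whenever $|t_n|\to\infty$,
there is $x\in X$ for which $\{T_{t_n}x:n\in\Z_+\}$ is dense in $X$.
\end{itemize}
For background on linear dynamics, see \cite{bm}.

Hypercyclic operators, that is, operators with a dense orbit, exist on
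all separable infinite dimensional Banach spaces by the work of Ansari
\cite{ansari} and Bernal-Gonz\'alez \cite{bernal}. Bonet and Peris
\cite{bp} extended this to Fr\'echet spaces, and Grivaux \cite{gri}
noticed that the operators obtained are mixing. These constructions use
a biorthogonal sequence to transplant an example of Salas \cite{salas},
the identity plus a weighted backward shift. One-parameter semigroups
were treated by Berm\'udez, Bonilla and Martin\'on \cite{bbm},
Bernal-Gonz\'alez and Grosse-Erdmann \cite{bg}, Berm\'udez, Bonilla,
Conejero and Peris \cite{bbcp}, and Conejero \cite{con}. Shkarin
\cite{shk} then allowed any number of parameters and any space in the
following class.

\begin{definition}\label{class}
The class $\M$ consists of the topological vector spaces $X$ with the
following two properties:
\begin{itemize}\itemsep=-2pt
\item[(\ref{class}.1)] some dense linear subspace $Y$ of $X$ is a
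separable $\F$-space in a topology for which the inclusion $Y\to X$ is
continuous;
\item[(\ref{class}.2)] $X'$ contains an infinite sequence which is
equicontinuous and linearly independent.
\end{itemize}
\end{definition}

Among the members of $\M$ are the spaces $\ell_p$ with $0<p<1$ and all
separable infinite dimensional Fr\'echet spaces not isomorphic to
$\K^{\N}$; see \cite{shk}.

\subsection{Results}

Our purpose is to give a simpler proof of the main theorem of
\cite{shk}, which is Theorem~1.4 there.

\begin{theorem}[Shkarin]\label{main}
If $X\in\M$ and $k\in\N$, then $X$ carries an operator group
$\{T_t\}_{t\in\K^k}$ which is uniformly continuous, hereditarily
hypercyclic and mixing, and for which all the functions
$t\mapsto f(T_tx)$ with $x\in X$ and $f\in X'$ are analytic on $\K^k$.
\end{theorem}

The only earlier proofs known to us are the one in \cite{shk} and its
locally convex precursor \cite{shk0}. Following Desch, Schappacher and
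Webb \cite{dsw}, they start from the invertibility of the Hankel matrix
$\{1/(i+j-1)!\}_{i,j=1}^n$ and estimate the solutions of an associated
linear system. Tensor products and a compactness argument lead from one
parameter to $k$. The result is then carried over to $X$ by means of
$\ell_1$-sequences, Banach disks and exponentials of commuting shifts.
The shorter argument for a single operator in
\cite[Proposition~1.4]{shk1} also uses Banach disks, and it quotes
\cite[Theorem~2.2]{bm} for the mixing property.

We work instead with translations of polynomials in $k$ variables, and
make two simplifications. First, formula (\ref{glue}) below exhibits a
polynomial of bounded degree with approximately prescribed behavior near
$0$ and near a distant point $t$. It replaces the whole finite
dimensional analysis, for all $k$ at once. Second, translating a monomial
changes it only by terms of lower degree. Hence, if the monomials are
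identified with sufficiently fast growing multiples of the vectors of a
biorthogonal sequence, the translations themselves extend to $X$, and
there are no generators to exponentiate. Apart from basic facts on
topological vector spaces, the proof uses only the Baire theorem and the
Weierstrass theorem on series of holomorphic functions.

Several ingredients are borrowed. Universality of translations goes back
to Birkhoff \cite{bir}. Chan and Shapiro \cite{cs} showed that on Hilbert
spaces of slowly growing entire functions translations are hypercyclic
and can be compact perturbations of the identity; for mixing in such
spaces see Tien \cite{tien}. Formula (\ref{glue}) is modeled on classical
two-point Hermite interpolation. Lemma~\ref{bio} is the usual
biorthogonalization, as in \cite{bp} and \cite[Lemmas~3.4 and~3.6]{shk},
and the closing category argument is the standard one \cite{ge}. We
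include the proofs of both.

\section{Translations of polynomials}

Fix $k\in\N$. Let $\PP$ be the space of polynomials on $\K^k$ with
coefficients in $\K$, and define $S_t:\PP\to\PP$ for $t\in\K^k$ by
$(S_tu)(z)=u(z+t)$.

\begin{lemma}\label{key}
Let $J$ be a linear map from $\PP$ to a topological vector space, and
let $u,v\in\PP$. Then there are $w_t\in\PP$, $t\in\K^k\setminus\{0\}$,
such that $Jw_t\to Ju$ and $JS_tw_t\to Jv$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Take $N\in\N$ greater than the degrees of $u$ and $v$. The linear form
$h_t(z)=|t|^{-2}\sum_{j=1}^k\overline{t_j}z_j$ satisfies $h_t(t)=1$ and
$|h_t(z)|\leq|z|/|t|$. Put
\begin{equation}\label{glue}
w_t(z)=u(z)\bigl(1-h_t(z)\bigr)^N+v(z-t)\,h_t(z)^N.
\end{equation}
Since $h_t(z+t)=1+h_t(z)$, we have
$$
(S_tw_t)(z)=u(z+t)\bigl(-h_t(z)\bigr)^N+v(z)\bigl(1+h_t(z)\bigr)^N.
$$
Fix $z$ and let $|t|\to\infty$. Then $h_t(z)=O(|t|^{-1})$, while
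$u(z+t)$ and $v(z-t)$ are $O(|t|^{N-1})$. Thus $w_t\to u$ and
$S_tw_t\to v$ pointwise. All these polynomials lie in the finite
dimensional space of polynomials of degree less than $2N$, where
pointwise convergence is the same as convergence of the coefficients.
Applying $J$ gives the result.
\end{proof}

\section{Biorthogonal sequences and the class $\M$}

From here on, $X\in\M$ and $Y$ is as in (\ref{class}.1). We always give
$Y$ its $\F$-space topology, and we fix an $\F$-norm $\|\cdot\|$ and a
base $\{V_n\}_{n\in\Z_+}$ of non-empty open sets for this topology.

\begin{lemma}\label{bio}
There are a sequence $\{x_n\}_{n\in\Z_+}$ spanning a dense subspace of
$Y$, a sequence $\{f_n\}_{n\in\Z_+}$ in $X'$ and an open neighborhood
$U$ of zero in $X$ such that $f_n(x_m)=\delta_{n,m}$ and $|f_n|\leq1$ on
$U$ for all $n,m\in\Z_+$.
\end{lemma}

\begin{proof}
By (\ref{class}.2), there are linearly independent $g_0,g_1,\ldots\in X'$
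bounded in modulus by $1$ on an open neighborhood $U$ of zero. Let
$n\in\Z_+$, and suppose that biorthogonal $x_j$ and $f_j$ have been
chosen for $j<n$. A homogeneous system of $n$ linear equations in $n+1$
unknowns has a non-zero solution. Hence some functional
$f_n=\sum_{i=0}^n\lambda_ig_i$ with $\sum_{i=0}^n|\lambda_i|=1$ vanishes
at $x_j$ for all $j<n$. Clearly $f_n\neq0$ and $|f_n|\leq1$ on $U$. The
span of $V_n$ is $Y$, which is dense in $X$, so $f_n(y_n)\neq0$ for some
$y_n\in V_n$. The vector
$$
x_n=\frac1{f_n(y_n)}\Bigl(y_n-\sum_{j<n}f_j(y_n)x_j\Bigr)\in Y
$$
satisfies $f_n(x_n)=1$ and $f_j(x_n)=0$ for $j<n$, which completes the
inductive step. The span of the resulting sequence contains every $y_n$,
and so it is dense in $Y$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Take $x_n$, $f_n$ and $U$ from Lemma~\ref{bio}. List the monomials in
$\PP$ as $p_0,p_1,\dots$ in order of non-decreasing degree. By the
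binomial formula,
\begin{equation}\label{tri}
S_tp_n=p_n+\sum_{j<n}a_{n,j}(t)p_j,
\end{equation}
where the $a_{n,j}$ are polynomials. For $n\in\N$, choose $M_n>0$ such
that $|a_{n,j}(t)|\leq M_n$ whenever $j<n$, $t\in\C^k$ and $|t|\leq n$.
(We allow complex $t$ here even if $\K=\R$.) Put $c_0=1$ and choose
positive numbers $c_1,c_2,\dots$ successively, each so large that
\begin{equation}\label{small}
\sum_{j<n}\Bigl\|2^nM_n\frac{c_j}{c_n}x_j\Bigr\|\leq2^{-n}.
\end{equation}
We claim that the required group is
\begin{equation}\label{group}
T_tx=x+\sum_{n=0}^\infty f_n(x)r_n(t),\qquad\text{where}\quad
r_n(t)=\sum_{j<n}a_{n,j}(t)\frac{c_j}{c_n}x_j\in Y.
\end{equation}

\medskip\noindent{\bf Continuity.} By (\ref{small}),
\begin{equation}\label{term}
\|\lambda r_n(t)\|\leq2^{-n}\quad
\text{if $|\lambda|\leq2^n$ and $|t|\leq n$.}
\end{equation}
For $x\in2^mU$ we have $|f_n(x)|\leq2^m$. Since $Y$ is complete, the
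series in (\ref{group}) therefore converges in $Y$, uniformly on each of
the open sets $\{t:|t|<m\}\times2^mU$ with $m\in\N$. These sets cover
$\K^k\times X$, so the sum is a continuous map from $\K^k\times X$ to
$Y$, linear in $x$. As the inclusion $Y\to X$ is continuous, we get both
$T_t\in L(X)$ and $T_t|_Y\in L(Y)$. Moreover, if $|s|,|t|\leq m$, then
(\ref{term}) gives
$$
\sup_{x\in U}\|T_sx-T_tx\|\leq\sum_{n=0}^m\|r_n(s)-r_n(t)\|+2^{1-m}.
$$
Letting $s\to t$ and then $m\to\infty$, we see that $T_sx-T_tx\to0$ in
$Y$, and hence in $X$, uniformly in $x\in U$. This is uniform continuity.

\medskip\noindent{\bf The group law.} Define a linear map $J:\PP\to Y$
by $Jp_n=c_nx_n$. Its range is dense in $Y$, and hence in $X$.
Biorthogonality and (\ref{tri}) give
$T_tJp_n=c_nx_n+c_nr_n(t)=JS_tp_n$. Thus
\begin{equation}\label{inter}
T_tJ=JS_t\quad\text{for all $t\in\K^k$.}
\end{equation}
So the identities $T_0=I$ and $T_{s+t}=T_sT_t$ hold on $J(\PP)$, and by
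continuity they hold on $X$.

\medskip\noindent{\bf Analyticity.} Let $x\in X$ and $f\in X'$. Since
$|f|\leq1$ on some ball of $Y$ centered at zero, (\ref{small}) shows that
$M_n\frac{c_j}{c_n}|f(x_j)|\leq2^{-n}$ for all large $n$ and all $j<n$.
For such $n$, the polynomial
$q_n(t)=\sum_{j<n}a_{n,j}(t)\frac{c_j}{c_n}f(x_j)$ is bounded in modulus
by $n2^{-n}$ on $\{t\in\C^k:|t|\leq n\}$. The sequence $\{f_n(x)\}$ is
bounded, so the series $f(x)+\sum_nf_n(x)q_n(t)$ converges locally
uniformly on $\C^k$. Its sum is an entire function, and it equals
$f(T_tx)$ for $t\in\K^k$.

\medskip\noindent{\bf Mixing and hereditary hypercyclicity.} Let $V$ and
$W$ be non-empty open subsets of $Y$. Choose $u,v\in\PP$ with $Ju\in V$
and $Jv\in W$, and take $w_t$ from Lemma~\ref{key}. By (\ref{inter}),
$$
Jw_t\in V\quad\text{and}\quad T_tJw_t=JS_tw_t\in W
\quad\text{whenever $|t|$ is large enough.}
$$
Hence the group is mixing on $Y$. It is also mixing on $X$, because each
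non-empty open subset of $X$ meets $Y$ in a non-empty open subset of $Y$.

Finally, let $|t_n|\to\infty$. For each $m\in\Z_+$, the set
$\bigcup_n\{y\in Y:T_{t_n}y\in V_m\}$ is open in $Y$, and it is dense in
$Y$ by mixing. The Baire theorem provides a point $y$ common to all these
sets. Then $\{T_{t_n}y:n\in\Z_+\}$ is dense in $Y$, and therefore in
$X$. \qed

\section{Remarks}

\begin{remark}
The operators $\partial/\partial z_j$ act on the monomials as commuting
weighted backward shifts, and they generate the translations. So our
group is of the same kind as Shkarin's, and the gain lies in the
argument. To see why the Hankel matrix disappears, take $k=1$ and the
basis $z^j/j!$ of $\PP$. The linear system in \cite[Lemma~2.2]{shk} then
asks for a polynomial $w$ of degree less than $2N$ such that $w-u$ and
$S_tw-v$ both vanish to order at least $N$ at $0$. Mixing needs these
interpolation conditions only in the limit $|t|\to\infty$, and for that
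the approximate solution (\ref{glue}) is enough.
\end{remark}

\begin{remark}
Lemma~\ref{key} also yields the mixing form \cite{gri} of the theorem of
Salas \cite{salas}. Let $B$ be a continuous linear operator on a
topological vector space, and suppose that $Be_0=0$ and $Be_n=e_{n-1}$
for $n\in\N$, where the $e_n$ span a dense subspace. Every bounded
backward shift with non-zero weights on $c_0$ or $\ell_p$, $p<\infty$,
has this form after rescaling the basis. Take $k=1$ and define $J$ by
$J\binom zn=e_n$. Pascal's rule says that $(I+B)J=JS_1$, whence
$(I+B)^mJ=JS_m$ for $m\in\N$. Since $J$ has dense range,
Lemma~\ref{key} shows that for any non-empty open sets $V$ and $W$, the
set $(I+B)^m(V)$ meets $W$ for all large $m$.
\end{remark}

\end{document}
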